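# Approximate amenability of Segal algebras on arbitrary locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghahramani conjectured that no proper Segal algebra on a locally compact group is approximately amenable, and Alaghmandan proved this for SIN groups. We show that a locally compact group carries a proper approximately amenable Segal algebra if and only if it is amenable and not SIN. The conjecture therefore fails, for instance on the Heisenberg group. For symmetric Segal algebras we prove it on every group. We also show that no proper abstract Segal algebra of a Fourier algebra $A(G)$ is approximately amenable, for any $G$, and that approximate amenability of $A(G)$ forces $G$ to be amenable.

## 1. Introduction

A Banach algebra $B$ is *approximately amenable* if every bounded derivation from $B$ into a Banach $B$-bimodule is a pointwise norm limit of a net of inner derivations. The original definition [GL] uses only dual bimodules and is equivalent [GLZ, Theorem 2.1]. If every bounded derivation into a dual bimodule is the limit of a *sequence* of inner derivations, $B$ is *sequentially approximately amenable*. This implies *bounded* approximate amenability, in which the net of inner derivations is required to be bounded.

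Throughout, $G$ is a locally compact group with a left Haar measure. Convolution in $M(G)\supseteq L^1(G)$ is written as juxtaposition, and $\delta_s$ is the point mass at $s$. The group is *SIN* if its identity has a base of conjugation-invariant neighbourhoods.

As in [R, A1], a *Segal algebra* on $G$ is a dense subspace $S\subseteq L^1(G)$, complete in a norm $\|\cdot\|_S\ge\|\cdot\|_1$, on which the left translations $f\mapsto\delta_sf$ act isometrically and strongly continuously. It is a left ideal of $L^1(G)$, and $af=\int a(s)\,\delta_sf\,ds$ as an $S$-valued integral. It is *proper* if $S\ne L^1(G)$. The *symmetric* Segal algebras of [R] are two-sided ideals.

An *abstract Segal algebra* in a Banach algebra $A$ is a dense left ideal $B$ that is a Banach algebra under a norm satisfying
$$\|b\|_A\le C\|b\|_B,\qquad \|ab\|_B\le C\|a\|_A\|b\|_B\qquad(a\in A,\ b\in B).$$

The *multiplier seminorm* of a Banach algebra $B$ is
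$$\|s\|_{\rm mul}=\sup_{\|b\|\le1}\max(\|sb\|,\|bs\|).$$
Approximate identities are two-sided unless stated otherwise, and need not be bounded.

### Previous results

- **Segal algebras.** Following Dales and Loy [DL], Choi and Ghahramani [CG] showed that proper Segal algebras on $\mathbb R^d$ and $\mathbb T^d$ are not approximately amenable. Alaghmandan extended this to abelian groups and to compact groups whose duals satisfy a Leptin condition [A1], and then to all SIN groups [A2]. The last is the best result I know of. The assertion for all groups is Ghahramani's conjecture, recorded in [A2]; the question is also posed in [CG] and [Z].
- **Bounded approximate amenability.** Choi, Ghahramani and Zhang [CGZ, §3] showed that a *boundedly* approximately amenable algebra with multiplier-bounded left and right approximate identities has a bounded approximate identity. Hence proper symmetric Segal algebras are not *boundedly* approximately amenable.
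- **Fourier algebras.** For *amenable* $G$, no proper abstract Segal algebra in $A(G)$ is approximately amenable [A1]. The algebra $A(G)$ is not approximately amenable if $G$ contains $\mathbb F_2$ as a closed subgroup [CGZ]. It is approximately amenable if $G$ is amenable and has an open abelian subgroup [GS].

### New results

**Theorem A.** *For a locally compact group $G$ the following are equivalent.*

1. *Some proper Segal algebra on $G$ is approximately amenable.*
2. *Some proper Segal algebra on $G$ is sequentially approximately amenable.*
3. *$G$ is amenable and not SIN.*

Thus the conjecture fails on the Heisenberg group, the $ax+b$ group and the Euclidean motion group of the plane. The next theorem shows that counterexamples must be one-sided ideals.

**Theorem B.**

1. *An approximately amenable Banach algebra with an approximate identity bounded in $\|\cdot\|_{\rm mul}$ has a bounded approximate identity.*
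2. *Let $A$ have a bounded approximate identity, and let $B\ne A$ be an abstract Segal algebra in $A$ that is a two-sided ideal. Then $B$ is not approximately amenable. In particular, no proper symmetric Segal algebra on any locally compact group is approximately amenable.*

**Theorem C.** *Let $G$ be any locally compact group. If an abstract Segal algebra $S$ in $A(G)$ is approximately amenable, then $S=A(G)$ and $G$ is amenable.*

Together with [GS], Theorem C shows that for discrete $G$, or any $G$ with an open abelian subgroup, $A(G)$ is approximately amenable if and only if $G$ is amenable.

The result of [CGZ] on bounded approximate amenability of Segal algebras is sometimes quoted without the word "symmetric". Theorem A shows that this word cannot be dropped.

Two earlier ideas are used. The telescoping argument in Section 3 descends from [CG]; we replace the exactly orthogonal elements required there by a single relation $az=xb$. The mechanism in Section 5, which plays a bounded left approximate identity against an unbounded right one, comes from Ghahramani and Read [GR].

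## 2. Approximate diagonals

Let $B^\#$ be the unitization of $B$ with the $\ell^1$ norm, and let $\pi:B^\#\hat\otimes B^\#\to B^\#$ be the product map. The following is standard [GL].

**Lemma 1.** *$B$ is approximately amenable if and only if, for each finite $E\subset B$ and $\varepsilon>0$, there is $d\in B^\#\hat\otimes B^\#$ with $\pi(d)=1$ and $\|vd-dv\|\le\varepsilon$ for all $v\in E$.*

*Proof.* If $B$ is approximately amenable, approximate the derivation $v\mapsto v\otimes1-1\otimes v\in\ker\pi$ by $v\mapsto v\xi-\xi v$ with $\xi\in\ker\pi$. Take $d=1\otimes1-\xi$.

Conversely, let $D:B\to X$ be a bounded derivation. Let $1$ act as the identity on $X$, put $D(1)=0$, and define the bounded map $\Psi(b\otimes c)=b\cdot D(c)$. If $\pi(d)=1$, then
$$v\cdot\Psi(d)-\Psi(d)\cdot v-D(v)=\Psi(vd-dv).\tag{2.1}$$
So $D$ is approximately inner. ∎

Write such a $d$ as $1\otimes1-F\otimes1-1\otimes H+M$, with $F,H\in B$ and $M\in B\hat\otimes B$. Put
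$$\alpha(v)=vF-v,\qquad\beta(v)=Hv-v,\qquad R(v)=vM-Mv-v\otimes H+F\otimes v.$$
Then $vd-dv=-\alpha(v)\otimes1+1\otimes\beta(v)+R(v)$, so
$$\|\alpha(v)\|,\ \|\beta(v)\|,\ \|R(v)\|\le\varepsilon\qquad(v\in E).\tag{2.2}$$
In particular, an approximately amenable algebra has a left and a right approximate identity. Direct expansion gives, for all $v,w\in B$,
$$vR(w)+R(v)w=R(vw)+\alpha(v)\otimes w-v\otimes\beta(w).\tag{2.3}$$

## 3. An obstruction to approximate amenability

For $f\in B^*$ and $v\in B$, define $f\cdot v,\ v\cdot f\in B^*$ by $(f\cdot v)(b)=f(vb)$ and $(v\cdot f)(b)=f(bv)$. Both have norm at most $\|f\|\,\|v\|_{\rm mul}$.

**Proposition 2.** *Let $B$ be a Banach algebra with an approximate identity. Suppose there is $C\ge1$ with the following property.*

> *(I) For each finite $E\subset B$ and $\eta>0$ there are $s\in B$ and $f\in B^*$ with $\|s\|\le1$, $\|f\|\le C$, $f(s)=1$, $\|s\|_{\rm mul}\le\eta$, and $|f(v)|,\|f\cdot v\|,\|v\cdot f\|\le\eta$ for all $v\in E$.*

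*Then $B$ is not approximately amenable.*

*Proof.* **Step 1: an exact relation.** Put $\theta=1/(4C)$, $\eta_n=\theta^{3n}/n$ and $e_0=0$. We choose $s_n,e_n\in B$ and $f_n\in B^*$ inductively for $n\geq 1$. Write
$$x_n=\sum_{\substack{1\le i\le n\\ i\text{ odd}}}\theta^is_i,\qquad z_n=\sum_{\substack{1\le i\le n\\ i\text{ even}}}\theta^is_i,\qquad y_n=\sum_{\substack{1\le j\le n\\ j\text{ odd}}}(e_j-e_{j-1}),$$
$$p_n=x_ny_n-x_n,\qquad b_n=y_nz_n.$$
At stage $n$, obtain $s_n,f_n$ from (I) with
$$E=\{x_{n-1},z_{n-1},p_{n-1},b_{n-1}\},\qquad\eta=\frac{\eta_n}{1+\max_{j<n}\|e_j\|}.$$
Then choose $e_n$ with $\|s_ie_n-s_i\|,\|e_ns_i-s_i\|\le\eta_{n+1}$ for all $i\le n$.

For $j<i$ we have $\|s_ie_j\|,\|e_js_i\|\le\eta_i$. Hence $s_i(e_j-e_{j-1})$ and $(e_j-e_{j-1})s_i$ lie within $2\eta_{\max(i,j)}$ of $s_i$ if $i=j$, and of $0$ if $i\ne j$. There are fewer than $2n$ pairs $(i,j)$ with $\max(i,j)=n$, so
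$$\|p_n-p_{n-1}\|,\ \|b_n-b_{n-1}\|\le4\theta^{3n}.$$
Thus $x_n,z_n,p_n,b_n$ converge, say to $x,z,p,b$. Put $a=x+p=\lim x_ny_n$. Since $(x_ny_n)z_n=x_n(y_nz_n)$, we obtain
$$az=xb.\tag{3.1}$$

**Step 2: test functionals.** Each of
$$\|p-p_{n-1}\|,\quad\|b-b_{n-1}\|,\quad\|x-x_{n-1}\|_{\rm mul},\quad\|z-z_{n-1}\|_{\rm mul}$$
is $O(\theta^{3n})$. By the choice of $f_n$, it follows that
$$|f_n(p)|,\ |f_n(b)|,\ \|f_n\cdot x\|,\ \|f_n\cdot a\|,\ \|z\cdot f_n\|,\ \|b\cdot f_n\|=O(\theta^{3n}).\tag{3.2}$$
For odd $n$,
$$|f_n(a)-\theta^n|\le|f_n(p)|+|f_n(x_{n-1})|+\frac{C\theta^{n+2}}{1-\theta^2},$$
which is at most $\theta^n/2$ for large $n$. Likewise $|f_n(z)-\theta^n|\le\theta^n/2$ for large even $n$. Fix an odd $N$ such that these estimates hold for $n\ge N$.

For odd $n\ge N$ put
$$\varphi_n=\frac{f_n}{f_n(a)},\qquad h_n=\varphi_n-\varphi_{n+2},\qquad g_n=\frac{f_{n+1}}{f_{n+1}(z)}.$$
Then $\|h_n\|,\|g_n\|=O(\theta^{-n})$. Also $g_n(z)=1$ and $h_n(a)=0$, so $h_n(x)=-h_n(p)$. By (3.2),
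$$|h_n(x)|,\ |g_n(b)|,\ \|h_n\cdot x\|,\ \|h_n\cdot a\|,\ \|z\cdot g_n\|,\ \|b\cdot g_n\|=O(\theta^{2n}).\tag{3.3}$$

**Step 3: telescoping.** Suppose $B$ is approximately amenable. Given $\varepsilon>0$, choose $F,H,M$ satisfying (2.2) for $E=\{a,z,x,b\}$. By (2.3) and (3.1),
$$aR(z)+R(a)z-xR(b)-R(x)b=\alpha(a)\otimes z-a\otimes\beta(z)-\alpha(x)\otimes b+x\otimes\beta(b).$$
Apply $h_n\otimes g_n$. The first term on the right gives $h_n(\alpha(a))$ and the second gives $0$. Each of the other six terms is bounded by $\varepsilon$, times a quantity in (3.3), times $\|h_n\|$ or $\|g_n\|$. Therefore
$$|\varphi_n(\alpha(a))-\varphi_{n+2}(\alpha(a))|\le K\varepsilon\theta^n,$$
with $K$ independent of $n$ and $\varepsilon$.

By (3.2), $\varphi_n(\alpha(a))=(\varphi_n\cdot a)(F)-1\to-1$. Summing over odd $n\ge N$ gives
$$1\le|\varphi_N(\alpha(a))|+K\varepsilon\le(\|\varphi_N\|+K)\varepsilon.$$
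This is false for small $\varepsilon$. ∎

## 4. Proofs of Theorems B and C

**Proof of Theorem B(1).** Let $B$ have an approximate identity of multiplier seminorm at most $L$, but no bounded approximate identity. Then there are unit vectors of arbitrarily small multiplier seminorm. We verify (I) with $C=2(1+L)^2$.

Given $E$ and $\eta$, take $e$ from the approximate identity with
$$\|v-ev\|,\ \|v-ve\|\le\frac{\eta}{2(1+L)}\qquad(v\in E).$$
Put $T(b)=(1-e)b(1-e)$. Then $\|T\|\le(1+L)^2$, and $\|T(v)\|,\|T(vb)\|,\|T(bv)\|\le\eta/2$ for $v\in E$ and $\|b\|\le1$.

Since $\|T(s)-s\|\le(2\|e\|+\|e\|^2)\|s\|_{\rm mul}$, there is a unit vector $s$ with $\|s\|_{\rm mul}\le\eta$ and $\|T(s)\|\ge1/2$. Choose $h\in B^*$ with $\|h\|\le2$ and $h(T(s))=1$. Then $s$ and $f=h\circ T$ satisfy (I). By Proposition 2, $B$ is not approximately amenable. ∎

**Proof of Theorem B(2).** By the closed graph theorem and uniform boundedness, after enlarging $C$ we also have $\|ba\|_B\le C\|b\|_B\|a\|_A$. By density, $A$ has a bounded approximate identity $(e_i)$ lying in $B$. This net is bounded in the multiplier seminorm of $B$. For $b,c\in B$ we have $e_ibc\to bc$ and $bce_i\to bc$ in $B$.

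Suppose $B$ is approximately amenable. By (2.2), products are dense in $B$, so $(e_i)$ is an approximate identity for $B$. By part (1), $B$ has an approximate identity $(e'_j)$ of some bound $L$. Then
$$\|b\|_B=\lim_j\|be'_j\|_B\le CL\|b\|_A\qquad(b\in B).$$
So $B$ is closed in $A$, and $B=A$, a contradiction. ∎

For Theorem C we need a second way to verify (I).

**Lemma 3.** *Let $B$ be a commutative approximately amenable Banach algebra in which every operator $b\mapsto vb$ is compact. Then $\|\cdot\|_{\rm mul}$ is equivalent to $\|\cdot\|$.*

*Proof.* By (2.2), $B$ has an approximate identity, so $\|\cdot\|_{\rm mul}$ is a norm. Suppose it is not equivalent to $\|\cdot\|$. We verify (I) with $C=3$, contradicting Proposition 2.

Given $E$ and $\eta$, the set $Z=E\cup\{vb:v\in E,\ \|b\|\le1\}$ is relatively compact. So it lies within $\eta/3$ of a finite-dimensional subspace $V$. Choose norm-one functionals $h_1,\dots,h_k\in B^*$ with $\max_i|h_i(w)|\ge\|w\|/2$ for $w\in V$, and put $Y=\bigcap_i\ker h_i$.

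The two norms are not equivalent on $Y$. Otherwise $Y$ would be complete in $\|\cdot\|_{\rm mul}$. Since $Y$ has finite codimension, so would $B$, contradicting the open mapping theorem. Hence there is $s\in Y$ with $\|s\|=1$ and $\|s\|_{\rm mul}\le\eta$.

For $w\in V$ we have $\|w\|\le2\|s-w\|$, so $1\le3\|s-w\|$. By Hahn–Banach there is $f$ with $\|f\|\le3$, $f(s)=1$ and $f|_V=0$. Then $|f|\le\eta$ on $Z$, which gives (I). ∎

We use the following facts about $A(G)$.

- Its dual is the von Neumann algebra generated by the left regular representation $\lambda$, with $\langle\lambda(t),u\rangle=u(t)$. Translations are isometric automorphisms of $A(G)$, and the compactly supported elements are dense [E].
- If $G$ is amenable, $A(G)$ has a bounded approximate identity [Le].
- If $G$ is not amenable, the norm of $A(G)$ is not equivalent to its multiplier norm [Lo].

**Proof of Theorem C.** If $G$ is amenable, Theorem B(2) gives $S=A(G)$. Suppose $G$ is not amenable; we derive a contradiction.

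Choose $u_n\in A(G)$ with $\|u_n\|=1$ and $\|u_n\|_{\rm mul}\to0$. By Kaplansky's density theorem there are finite sets $D_n\subset G$ and operators $T_n\in\operatorname{span}\lambda(D_n)$ with $\|T_n\|\le1$ and $|\langle T_n,u_n\rangle|\ge1/2$.

Fix a compact identity neighbourhood $U$. Since $G$ is not compact, we may successively left-translate the triples $(u_n,T_n,D_n)$ so that $D_n\cap D_jU=\emptyset$ for $j<n$. If $W$ is an identity neighbourhood with $W^{-1}W\subseteq U$, each set $tW$ meets at most one $D_n$. Thus $D=\bigcup_nD_n$ has finite intersection with every compact set.

Put
$$J=\{u\in A(G):u|_D=0\},\qquad A_D=A(G)/J,\qquad B=S/(S\cap J).$$
As a quotient of $S$, the algebra $B$ is approximately amenable. It embeds continuously and densely in $A_D$.

Multiplication by $u\in A(G)$ on $B$ depends only on $u+J$, and has norm at most $C\|u+J\|_{A_D}$. It has finite rank when $u$ has compact support, so it is compact for every $u$. By Lemma 3, the norm of $B$ is equivalent to its multiplier norm, which is at most $C\|\cdot\|_{A_D}$. Hence $B=A_D$ with equivalent norms.

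It follows that the norm of $A_D$ is equivalent to its own multiplier norm. The multiplier norm of $u_n+J$ in $A_D$ is at most $\|u_n\|_{\rm mul}$, which tends to $0$. But $T_n$ annihilates $J$, so $\|u_n+J\|_{A_D}\ge1/2$. This is a contradiction. ∎

## 5. A sufficient condition for approximate amenability

**Proposition 4.** *Let $G$ be amenable, and let $S$ be a Segal algebra on $G$ with a left approximate identity of $S$-norm at most $L$. For each $F\in S$, finite $E\subset S$ and $\varepsilon>0$, there is $d\in S^\#\hat\otimes S^\#$ with $\pi(d)=1$ and*
$$\|d\|\le(1+L)^2(1+\|F\|_S)+1,\qquad\|ad-da\|\le(1+L)^2\|a-aF\|_S+\varepsilon\quad(a\in E).$$
*In particular, if $S$ also has a right approximate identity, then $S$ is approximately amenable.*

*Proof.* Unmarked norms are those of $S^\#$ and $S^\#\hat\otimes S^\#$. Let $0<\eta\le1$. Choose $e\in S$ with $\|e\|\le L$ and $\|1-F\|\,\|a-ea\|\le\eta$ for $a\in E$. Put
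$$d_0=(1-F)\otimes(1-e),\qquad w=1-\pi(d_0)\in S.$$
Then $\|w\|\le\|d_0\|\le(1+L)(1+\|F\|)$, and for $a\in E$,
$$\|aw-wa\|\le\|ad_0-d_0a\|\le(1+L)\|a-aF\|+\eta.\tag{5.1}$$

By Reiter's condition for amenable groups, there is a probability density $k\in C_c(G)$ with
$$L\|w\|\int|a(s)|\,\|\delta_sk-k\|_1\,ds\le\eta\qquad(a\in E).$$
The set $\{\delta_{t^{-1}}w:t\in\operatorname{supp}k\}$ is compact in $S$. Since the left approximate identity is bounded, there is $e'\in S$ with $\|e'\|\le L$ and $\|e'b-b\|\le\eta$ for all $b$ in this set. Define $\Theta:S\to S\hat\otimes S$ by
$$\Theta(b)=\int k(t)\,(\delta_te')\otimes(\delta_{t^{-1}}b)\,dt.$$
Then $\|\Theta\|\le L$ and $\Theta(b)a=\Theta(ba)$. By the choice of $e'$, the element $r=w-\pi(\Theta(w))$ has norm at most $\eta$.

Let $\delta_s$ act on the first tensor factor. The substitution $t\mapsto s^{-1}t$ gives
$$\|\delta_s\Theta(w)-\Theta(\delta_sw)\|\le L\|w\|\,\|\delta_sk-k\|_1.$$
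Integrating against $a(s)\,ds$ yields $\|a\Theta(w)-\Theta(aw)\|\le\eta$ for $a\in E$. Hence
$$\|a\Theta(w)-\Theta(w)a\|\le\eta+L\|aw-wa\|.\tag{5.2}$$

Put $d=d_0+\Theta(w)+r\otimes1$. Then $\pi(d)=1$ and $\|d\|\le(1+L)\|d_0\|+1$. By (5.1) and (5.2),
$$\|ad-da\|\le(1+L)^2\|a-aF\|+(2+L+2\|a\|)\eta\qquad(a\in E).$$
Take $\eta$ small. The last assertion follows from Lemma 1. ∎

## 6. A Segal algebra on every non-SIN group

**Theorem 5.** *Let $G$ be a locally compact group that is not SIN. There is a proper Segal algebra $S$ on $G$ with the following properties.*

*(a) $S$ has a left approximate identity of $S$-norm at most $10$.*

*(b) There are functions $r_m:S\to[0,\infty)$, tending to $0$ pointwise as $m\to\infty$, such that for each $m$, finite $E\subset S$ and $\varepsilon>0$, some $F\in S$ satisfies*
$$\|F\|_S\le3m+16,\qquad\|f-fF\|_S\le r_m(f)+\varepsilon\quad(f\in E).$$
*In particular, $S$ has a right approximate identity.*

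We make $C_b(G)$ a contractive left $M(G)$-module by
$$(\mu\cdot\phi)(t)=\int\phi(ts)\,d\mu(s).$$
Thus $\delta_x\cdot\phi$ is a right translate of $\phi$, with support $(\operatorname{supp}\phi)x^{-1}$.

### 6.1. Translates that are almost annihilated by smoothing

The next lemma is the only place where the non-SIN hypothesis is used.

**Lemma 6.** *If $G$ is not SIN, there is a nonzero subspace $\mathcal E\subseteq C_c(G)$, invariant under right translations, with the following property. For all finite sets $\mathcal U\subset C_c(G)$ and $\mathcal F\subset\mathcal E$, every compact $Q\subset G$ and every $\eta>0$, there is $x\in G\setminus Q$ with*
$$\|u\cdot(\delta_x\cdot\psi)\|_\infty<\eta\qquad(u\in\mathcal U,\ \psi\in\mathcal F).$$

*Proof.* We first ignore the requirement $x\notin Q$.

If $G$ is not unimodular, take $\mathcal E=C_c(G)$. With $\Delta$ the modular function,
$$\Big|\int u(s)\psi(tsx)\,ds\Big|\le\Delta(x)^{-1}\|u\|_\infty\|\psi\|_1,$$
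and $\Delta$ is unbounded.

Now let $G$ be unimodular. Let $\rho$ be the right regular representation on $L^2(G)$, so that $\rho(s)\psi=\delta_s\cdot\psi$ for $\psi\in C_c(G)$. Conjugation also acts unitarily on $L^2(G)$; let $Z$ be its space of fixed vectors.

For $\xi\in Z$ and $0<r<\|\xi\|_2$, the set $\{s:\|\rho(s)\xi-\xi\|_2\le r\}$ is a conjugation-invariant identity neighbourhood. It is compact, because coefficients of $\rho$ vanish at infinity. The intersection of all these sets is the closed normal subgroup
$$N=\{s:\rho(s)\xi=\xi\text{ for all }\xi\in Z\},$$
where $N=G$ if $Z=0$. If $N$ were trivial, compactness would make the finite intersections of these sets a base at the identity, and $G$ would be SIN. So $N$ is nontrivial. Put
$$\mathcal E=\operatorname{span}\{\psi-\rho(k)\psi:\psi\in C_c(G),\ k\in N\}.$$
This space is nonzero and orthogonal to $Z$. It is $\rho$-invariant because $N$ is normal.

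For $\psi,\psi'\in C_c(G)$, let $c_{\psi,\psi'}(s)=\langle\rho(s)\psi,\psi'\rangle$. Then $c_{\psi,\psi'}\in C_c(G)$ and $c_{\rho(k)\psi,\psi'}=\rho(k)c_{\psi,\psi'}$. Hence $c=\sum_{\psi\in\mathcal F}c_{\psi,\psi}$ lies in $\mathcal E\subseteq Z^\perp$.

The closed convex hull in $L^2(G)$ of the conjugates of $c$ lies in $Z^\perp$. Its unique element of least norm is conjugation-invariant, so it is $0$ (the Alaoglu–Birkhoff argument). With $h=\sum_{u\in\mathcal U}u^*u\in C_c(G)$ we have
$$\sum_{u\in\mathcal U,\ \psi\in\mathcal F}\|u\cdot(\delta_x\cdot\psi)\|_2^2=\int h(s)\,c(x^{-1}sx)\,ds.$$
These numbers are nonnegative and have arbitrarily small convex combinations. So their infimum over $x$ is $0$.

To pass to the supremum norm, write $g=u\cdot(\delta_x\cdot\psi)$. Then
$$|g(yt)-g(t)|\le\|u\|_1\sup_{t'}|\psi(yt')-\psi(t')|.$$
So there is a compact identity neighbourhood $W$, independent of $x$, such that $|g(yt)-g(t)|\le\eta/2$ for all $y\in W$, $t\in G$, $u\in\mathcal U$ and $\psi\in\mathcal F$. If $\|g\|_\infty\ge\eta$, then $\|g\|_2^2\ge\eta^2|W|/4$, where $|W|$ is the Haar measure of $W$. A suitable $x$ excludes this for all $u$ and $\psi$ at once.

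Finally, in both cases, we arrange $x\notin Q$. Fix $\psi_0\in\mathcal E$ with $\|\psi_0\|_\infty=1$. The set $\{\delta_x\cdot\psi_0:x\in Q\}$ is compact in $C_0(G)$. So a probability density $u_0\in C_c(G)$ supported close enough to the identity satisfies $\|u_0\cdot(\delta_x\cdot\psi_0)\|_\infty\ge1/2$ for all $x\in Q$. Adjoin $u_0$ to $\mathcal U$ and $\psi_0$ to $\mathcal F$, and take $\eta\le1/2$. ∎

### 6.2. A self-similar sequence of functions

For a sequence $\Xi=(\xi_n)_{n\ge1}$ in $C_b(G)$, put
$$|\Xi|=\sum_n\|\xi_n\|_\infty\in[0,\infty].$$
Measures act coordinatewise, and $|\mu\cdot\Xi|\le\|\mu\|\,|\Xi|$. Let $P_m$ keep the first $m$ coordinates and replace the others by $0$, and let $Q_m=I-P_m$. These maps commute with the action.

Fix $\psi_0\in\mathcal E$ with $\|\psi_0\|_\infty=1$. Let $\Gamma_k$ be the sequence with $\psi_0$ in coordinate $k$ and $0$ elsewhere. Fix integers $1\le\ell_k\le k$ such that every positive integer occurs infinitely often among the $\ell_k$, and $\ell_k=k$ for infinitely many $k$.

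Start with $\Phi_1=\Gamma_1$ and $C_1=\operatorname{supp}\psi_0$. We choose points $x_k$ inductively and set
$$\Phi_{k+1}=\Phi_k+\delta_{x_k}\cdot(P_{\ell_k}\Phi_k+\Gamma_{k+1}),\qquad C_{k+1}=C_k\cup C_kx_k^{-1}.\tag{6.1}$$
The coordinates of $\Phi_k$ then lie in $\mathcal E$ and are supported in the compact set $C_k$, and $Q_k\Phi_k=0$.

At stage $k$, first choose a compact symmetric identity neighbourhood $V_k$, with $V_k^2\subseteq V_{k-1}$ if $k>1$, such that
$$|\delta_s\cdot\Phi_j-\Phi_j|\le2^{-k}\qquad(s\in V_k,\ j\le k).\tag{6.2}$$
Next choose a probability density $u_k\in C_c(G)$ supported in $V_k$. Finally, use Lemma 6 to choose $x_k\notin C_k^{-1}V_1C_k$ such that
$$|u_j\cdot(\Phi_{k+1}-\Phi_k)|\le2^{-k-1}\qquad(j\le k).\tag{6.3}$$

The choice of $x_k$ gives $C_kx_k^{-1}\cap V_1C_k=\emptyset$. So the sets $C_1,\ C_1x_1^{-1},\ C_2x_2^{-1},\dots$ are pairwise disjoint. They also form a locally finite family: if $WW^{-1}\subseteq V_1$, each set $Wt$ meets at most one of them.

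The increment $\Phi_{k+1}-\Phi_k$ is supported in $C_kx_k^{-1}$. By disjointness and induction, each of the first $k$ coordinates of $\Phi_k$ has norm exactly $1$. By local finiteness, $\Phi_k$ is eventually constant on each compact set. Its limit $\Phi=(\phi_n)$ therefore satisfies $\phi_n\in C_b(G)$ and $\|\phi_n\|_\infty=1$. By (6.2) and (6.3),
$$|u_k\cdot\Phi-\Phi_k|\le2^{-k}+\sum_{i\ge k}2^{-i-1}=2^{1-k}.\tag{6.4}$$

The sequence $(u_k)$ need not be an approximate identity, so we correct it. The set $K=\bigcap_kV_k$ is a compact subgroup. By (6.2) it fixes every $\Phi_j$, and hence $\Phi$. Let $\omega\in M(G)$ be its normalized Haar measure, write $1$ for the identity of $M(G)$, and put
$$v_k=1+(u_k-1)\omega,\qquad\zeta_k=\delta_{x_k^{-1}}(v_{k+1}-v_k).$$
Then $\|1-v_k\|\le2$, $\|\zeta_k\|\le2$ and $v_k\cdot\Phi=u_k\cdot\Phi$.

For $f\in L^1(G)$, the maps $s\mapsto\delta_s\omega f$ and $s\mapsto f\delta_s\omega$ are continuous and constant on $K$. Every open set containing $K$ contains $V_k$ for large $k$. Consequently
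$$v_kf\to f,\qquad fv_k\to f,\qquad\zeta_kf\to0\qquad\text{in }L^1(G).\tag{6.5}$$

From (6.4) we get
$$k-1\le|v_k\cdot\Phi|\le k+1,\qquad|Q_k(v_k\cdot\Phi)|\le2^{1-k}.\tag{6.6}$$
By (6.1) and (6.4), $|\zeta_k\cdot\Phi-P_{\ell_k}\Phi_k-\Gamma_{k+1}|\le3\cdot2^{-k}$. Using (6.4) once more,
$$|\zeta_k\cdot\Phi-P_{\ell_k}(v_k\cdot\Phi)|\le1+5\cdot2^{-k}\le4.\tag{6.7}$$
So $\zeta_k$ tends to zero as a left multiplier of $L^1(G)$, yet acts like $v_k$ on the first $\ell_k$ coordinates of $\Phi$. Both approximate identities will come from this.

### 6.3. Proof of Theorem 5

Define
$$S=\{f\in L^1(G):|f\cdot\Phi|<\infty\},\qquad\|f\|_S=\|f\|_1+|f\cdot\Phi|.$$

**$S$ is a proper Segal algebra.** Each seminorm $f\mapsto\|f\cdot\phi_n\|_\infty$ is at most $\|f\|_1$, so $S$ is complete by Fatou's lemma. For $\mu\in M(G)$ and $f\in S$ we have $\|\mu f\|_S\le\|\mu\|\,\|f\|_S$. In particular, left translations are isometries of $S$. For every $m$,
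$$\|\mu f-f\|_S\le(m+1)\|\mu f-f\|_1+(\|\mu\|+1)\,|Q_m(f\cdot\Phi)|,$$
and $|Q_m(f\cdot\Phi)|\to0$ as $m\to\infty$. Thus, for a bounded net $(\mu_i)$ in $M(G)$ and $f\in S$,
$$\mu_if\to f\text{ in }L^1(G)\quad\Longrightarrow\quad\mu_if\to f\text{ in }S.\tag{6.8}$$
This gives strong continuity of left translation.

For $f\in L^1(G)$ we have $fv_k\in S$ by (6.6), and $fv_k\to f$ by (6.5). So $S$ is dense. Since $\|u_k\|_1=1$ and $k\le\|u_k\|_S<\infty$, the two norms are not equivalent. By the open mapping theorem, $S\ne L^1(G)$.

Let $(g_i)$ be an approximate identity for $L^1(G)$ with $\|g_i\|_1=1$.

**Proof of (a).** Consider only those $k$ with $\ell_k=k$. Then $\|v_k-\zeta_k\|\le5$, and (6.6) and (6.7) give $|(v_k-\zeta_k)\cdot\Phi|\le5$. Hence
$$e_{i,k}=g_i(v_k-\zeta_k)\in S,\qquad\|e_{i,k}\|_S\le10.$$
For $f\in S$, (6.5) gives
$$\|e_{i,k}f-f\|_1\le\|(v_k-\zeta_k)f-f\|_1+\|g_if-f\|_1\to0$$
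along the product net. By (6.8), $e_{i,k}f\to f$ in $S$.

**Proof of (b).** For $f\in S$ put $f_m=f(1-v_m)$ and
$$r_m(f)=7\|f_m\|_1+|Q_m(f\cdot\Phi)|+2^{1-m}\|f\|_1.$$
By (6.5), $r_m(f)\to0$.

Fix $m$, and consider only those $k$ with $\ell_k=m$. Put
$$\nu_k=v_m+(1-v_m)\zeta_k,\qquad\text{so that}\qquad f-f\nu_k=f_m(1-\zeta_k).$$
We have $|P_m(v_k\cdot\Phi)|=|P_m(u_k\cdot\Phi)|\le m$, so $|\zeta_k\cdot\Phi|\le m+4$ by (6.7). Hence $\|\nu_k\|\le7$ and $|\nu_k\cdot\Phi|\le(m+1)+2(m+4)$. Therefore
$$\|g\nu_k\|_S\le(3m+16)\|g\|_1\qquad(g\in L^1(G)).\tag{6.9}$$

We now estimate $\|f-f\nu_k\|_S$. First, $\|f-f\nu_k\|_1\le3\|f_m\|_1$. Second,
$$(f-f\nu_k)\cdot\Phi=(f_m-f_mv_k)\cdot P_m\Phi+f_m\cdot Q_m\Phi+f_m\cdot\big(P_m(v_k\cdot\Phi)-\zeta_k\cdot\Phi\big).$$
The three terms are bounded in $|\cdot|$ as follows.

- The first is at most $m\|f_m-f_mv_k\|_1$, which tends to $0$ as $k\to\infty$.
- The second equals $Q_m(f\cdot\Phi)-f\cdot Q_m(v_m\cdot\Phi)$. By (6.6) it is at most $|Q_m(f\cdot\Phi)|+2^{1-m}\|f\|_1$.
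- The third is at most $4\|f_m\|_1$, by (6.7).

Hence $\limsup_k\|f-f\nu_k\|_S\le r_m(f)$.

Given $E$ and $\varepsilon$, choose $k$ with $\|f-f\nu_k\|_S\le r_m(f)+\varepsilon/2$ for all $f\in E$. By (6.9) we can choose $i$ with $\|(f-fg_i)\nu_k\|_S\le\varepsilon/2$ for all $f\in E$. Then $F=g_i\nu_k$ has the required properties. ∎

## 7. Proof of Theorem A

**(3) ⇒ (1) and (2).** Let $S$ be the algebra of Theorem 5. By Proposition 4 it is approximately amenable, which proves (1).

For (2), let $D:S\to X^*$ be a bounded derivation into a dual bimodule, and let $\Psi$ be as in Lemma 1. Fix $m$. Theorem 5(b) and Proposition 4, with $L=10$, give a *bounded* net $(d_j)$ with $\pi(d_j)=1$ and
$$\limsup_j\|ad_j-d_ja\|\le121\,r_m(a)\qquad(a\in S).$$
Let $\xi_m$ be a weak\* cluster point of $(\Psi(d_j))$. By (2.1) and weak\* lower semicontinuity of the norm,
$$\|a\cdot\xi_m-\xi_m\cdot a-D(a)\|\le121\,\|\Psi\|\,r_m(a)\qquad(a\in S).$$
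The right side tends to $0$ as $m\to\infty$. This proves (2).

**(2) ⇒ (1).** This follows from [GLZ, Theorem 2.1], recalled in the introduction.

**(1) ⇒ (3).** Let $S$ be a proper approximately amenable Segal algebra on $G$. By [A2, Theorem 1], $G$ is not SIN.

Amenability of $G$ is known (see [Z, §4]); here is the short argument. Extend the character $\tau(f)=\int f$ to $S^\#$. Apply $\mathrm{id}\otimes\tau$ to the tensors of Lemma 1. This gives a net $(n_j)$ in $S^\#$ with $\tau(n_j)=1$ and $an_j-\tau(a)n_j\to0$ for all $a\in S$.

Fix $a_0\in S$ with $\tau(a_0)=1$, and put $h_j=a_0n_j$. Then $\|h_j\|_1\ge1$, and for each $t\in G$,
$$\delta_th_j-h_j=\big((\delta_ta_0)n_j-n_j\big)-\big(a_0n_j-n_j\big)\to0.$$
Any weak\* cluster point of the probability densities $|h_j|/\|h_j\|_1$ is therefore a left invariant mean on $L^\infty(G)$. ∎
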